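\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cyl}{Cyl}
\newcommand{\two}{\mathbf 2}
\newcommand{\bx}{\boxtimes}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\at}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{Joins and Gray products, inductively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckley and Garner obtain the orientals and cubes by iterating a cone and a cylinder construction whose cells are explicit diagrams, subject to no identifications. We determine all the strict $\omega$-categories whose join, or Gray tensor product, with an arbitrary strict $\omega$-category can be described in this way: they are those freely generated by cells shaped like parity complexes. The diagrams which arise are Poincar\'e duals of pasting diagrams.
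\end{abstract}
\maketitle

\section{Introduction}

The Gray tensor product and the join of strict $\omega$-categories are easy to map out of and hard to map into. Both are first defined on combinatorial objects, such as the parity complexes of~\cite{Street91} or the chain complexes of~\cite{Steiner04}, and then extended by colimits; so a cell of $K\otimes X$ or $K\star X$ is, on the face of it, only an equivalence class of formal composites. Sometimes there is a better answer. If $\two$ is the arrow category, then a $1$-cell of $\two\otimes X$ from $(0,a)$ to $(1,b)$ is just a diagram
\[
a\longrightarrow x\longrightarrow b
\]
in $X$, in which $x$ records where we cross from one end to the other.

Buckley and Garner~\cite{BG} carry this idea into all dimensions. They define the \emph{cone} $s(X)$ and the \emph{cylinder} $c(X)$ of an $\omega$-category by listing their cells, and prove that $s^n(1)$ is the $n$th oriental of~\cite{Street87} and that $c^n(1)$ is the $n$th cube. What makes their constructions direct is that a cell of $s(X)$ or $c(X)$ is a family of cells of $X$, each with a boundary prescribed by its predecessors, and that distinct families give distinct cells. In the language of~\cite{CJ}, the functors $s$ and $c$ are \emph{familial}: for each $n$, their sets of $n$-cells are coproducts of representable functors of $X$.

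Several related descriptions have appeared since. Ara and Maltsiniotis~\cite{AM} constructed the join in general, and obtained the orientals as iterated joins of the point; Ara, Lafont and M\'etayer~\cite{ALM} obtained them by iterating a monad. Lessard~\cite{Lessard} computed the cylinders on globular sums, and Loubaton~\cite{Loubaton} described cones in terms of slices in the setting of $(\infty,\omega)$-categories. Globular sums and orientals are also known to be retracts of cubes~\cite{Campion,GH}, so that tensoring with them can be reduced to iterating the cylinder. To our knowledge, however, it has not been determined how far the method of~\cite{BG} extends.

In this paper we settle that question. Call an $\omega$-category \emph{locally strong} if it is freely generated by cells each of which has the shape of a strong Steiner complex (Definition~\ref{def:local}); by~\cite{Campbell}, these complexes are the same as parity complexes satisfying Street's globularity and strong loop-freeness axioms. Our main result, Theorem~\ref{thm:main}, says that:
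\begin{quote}
\emph{For any strict $\omega$-category $K$, the functor $K\otimes(-)$ is familial if and only if $K\star(-)$ is familial, if and only if $K$ is locally strong.}
\end{quote}
When this is so, Theorem~\ref{thm:formula} gives the cells explicitly. Writing $\bx$ for either product, we have for every $\omega$-category $X$ that
\[
(K\bx X)_n\;\cong\sum_{k\in(K\bx1)_n}\Hom(k^\vee,X)\ ,
\]
where $k^\vee$ is a finitely generated free $\omega$-category, modelled on the dual cell decomposition of the pasting diagram $k$. The cone and cylinder of~\cite{BG} are the mirror images of the cases $1\star(-)$ and $\two\otimes(-)$, and the two theorems of that paper are recovered by iterating these cases on the terminal $\omega$-category.

The theorem applies to every parity complex, but also to the free $\omega$-category on any globular, semi-simplicial or semi-cubical set, whatever loops it may contain. In the other direction, it shows that strong loop-freeness, which was introduced as a convenient sufficient condition for forming products, is forced on each generator of $K$ by a purely categorical requirement. It also reveals an asymmetry which cannot be seen among retracts of cubes: there is a $3$-category $K$ for which $K\otimes(-)$ is familial while $(-)\otimes K$ is not. All of our results concern strict $\omega$-categories; we do not treat the weak analogues which motivated~\cite{BG}.

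We fix notation in Section~\ref{sec:background}, and study locally strong $\omega$-categories in Section~\ref{sec:shapes}. Section~\ref{sec:duals} constructs the duals $k^\vee$ and proves the formula above, Section~\ref{sec:necessity} proves the converse, and Section~\ref{sec:cones} returns to the orientals and cubes. Three combinatorial arguments are postponed to Appendix~\ref{sec:appendix}.

\section{Background}\label{sec:background}

All $\omega$-categories will be small and strict. We write $s_ix$ and $t_ix$ for the $i$-source and $i$-target of a cell, and $y\circ_ix$ for the composite defined when $t_ix=s_iy$. We identify a cell with the identities on it; its \emph{dimension} is the least $n$ for which it is an $n$-cell. The $n$-globe is $D_n$.

An $\omega$-category is \emph{free} if it is freely generated by a computad, in which case its generators are uniquely determined. An $\omega$-functor between free $\omega$-categories is \emph{rigid} if it sends generators to generators of the same dimension. We use the following standard facts, for which see~\cite{Polygraphs}.
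\begin{enumerate}
\item[(F1)] A rigid map which is bijective on generators is invertible.
\item[(F2)] The colimit of a diagram of rigid maps is free on the colimit of the sets of generators.
\item[(F3)] If $A\to B$ is rigid and injective on generators, and $A\to C$ is any map with $C$ free, then the pushout is free on the generators of $C$ and those of $B$ not in $A$.
\end{enumerate}

Let $\Theta$ be the full subcategory of globular sums. By~\cite{Berger}, it is dense, and a presheaf $G$ on $\Theta$ is the nerve of an $\omega$-category just when it satisfies the \emph{Segal condition}: $G(T)$ is the limit of the values of $G$ on the globes of $T$. Consequently:
\begin{enumerate}
\item[(N)] If $(Z_j)$ is a diagram of $\omega$-categories for which $T\mapsto\colim_j\Hom(T,Z_j)$ satisfies the Segal condition, then this presheaf is the nerve of $\colim_jZ_j$.
\end{enumerate}

We next recall Steiner's theory~\cite{Steiner04}. By a \emph{complex} we mean a chain complex $A$ of free abelian groups in degrees $\geqslant0$, with a chosen basis and an augmentation $\varepsilon$. We write $b\in A$ to mean that $b$ is a basis element, $|b|$ for its degree, and $b^*(c)$ for its coefficient in a chain $c$. A chain is \emph{positive} if its coefficients are $\geqslant0$, and two chains are \emph{disjoint} if no basis element occurs in both. We write $\partial c=\partial^+c-\partial^-c$ with $\partial^\pm c$ positive and disjoint. Maps of complexes are chain maps preserving $\varepsilon$ and positivity, and subcomplexes are always spanned by basis elements.

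A \emph{table} in $A$ is a family of chains $x_r^-,x_r^+$ of degree $r\geqslant0$, almost all zero, with $\partial x^\pm_{r+1}=x_r^+-x_r^-$. If it vanishes above degree $n$, then $x_n^-=x_n^+$ is its \emph{top entry} $x_n$. The tables of positive chains with $\varepsilon x_0^\pm=1$ are the cells of an $\omega$-category $\nu A$. Here $s_ix$ and $t_ix$ agree with $x$ below degree $i$ and have top entries $x_i^-$ and $x_i^+$, and
\[
y\circ_ix=x+y-t_ix\ .
\]
The functor $\nu$ has a left adjoint $\lambda$.

The \emph{atom} $\at b$ is the unique table of positive chains with top entry $b$ whose two entries in each lower degree are disjoint. We call $A$ \emph{unital} if all its atoms are cells. A unital complex is a \emph{Steiner complex} if, for each $r$, the relation ``$\at a_r^+$ and $\at b_r^-$ are not disjoint'' has no cycles among basis elements of degree $>r$. Let $\preceq$ be the preorder on the basis generated by putting $a\preceq b$ when $a$ occurs in $\partial^-b$ or $b$ occurs in $\partial^+a$. Thus the elements occurring in $\at b^-_r$ are $\preceq b$, and those occurring in $\at b_r^+$ are $\succeq b$. A unital complex is \emph{strong} if $\preceq$ is antisymmetric.

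Steiner proves that strong complexes are Steiner complexes; that $\nu$ is fully faithful on Steiner complexes; and that for such a complex $\nu A$ is free on its atoms~\cite[Proposition~3.7, Theorems~5.6 and~6.1]{Steiner04}. We therefore identify a Steiner complex $A$ with $\nu A$. Globular sums are strong~\cite{Steiner07}. We write $*$ for the basis element of $1=D_0$, and $0,1,e$ for those of $\two=D_1$.

The \emph{reverse} $X^\rev$ of an $\omega$-category is obtained by reversing its cells of odd dimension; for complexes, this multiplies the differential on degree $r$ by $(-1)^r$. Reversal preserves globular sums, unital complexes and Steiner complexes, but not, as we shall see, strong ones.

We treat the two products together, writing $\bx$ for either $\otimes$ or $\star$. When $\bx=\otimes$, put $\tilde A=A$, and let the \emph{weight} $\|b\|$ be $|b|$. When $\bx=\star$, form $\tilde A$ by adjoining a basis element $\varnothing$ of degree $-1$, with $\partial c=\varepsilon(c)\varnothing$ on $0$-chains, and let $\|b\|=|b|+1$. In both cases the complex $A\bx B$ is defined by
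\[
\widetilde{A\bx B}=\tilde A\otimes\tilde B\ ,\qquad
\partial(a\otimes b)=\partial a\otimes b+(-1)^{\|a\|}a\otimes\partial b\ ,
\]
where weights add and, for $\otimes$, augmentations multiply. Indexing entries by weight, atoms are given by
\begin{equation}\label{eq:atoms}
\at{a\otimes b}_r^\alpha=\sum_{i+j=r}\at a_i^\alpha\otimes\at b_j^{(-1)^i\alpha}\ ,
\end{equation}
since the right side is a table with the required positivity and disjointness; compare~\cite[Example~3.10]{Steiner04}.

By~\cite[Chapter~6 and Appendix~A]{AM}, strong complexes are closed under $\bx$, and this operation extends from them to a monoidal structure on all $\omega$-categories. It preserves connected colimits in each variable, is preserved by $\lambda$, and satisfies $(X\bx Y)^\rev\cong Y^\rev\bx X^\rev$. We need a slight supplement, proved in the appendix.

\begin{Lemma}\label{lem:mixed}
If $P$ is a finite strong complex and $S$ a finite Steiner complex, then $P\bx S$ is a Steiner complex, and the canonical map $\nu P\bx\nu S\to\nu(P\bx S)$ is invertible.
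\end{Lemma}

Finally, an endofunctor $F$ of the category of $\omega$-categories is \emph{familial} if each functor $X\mapsto(FX)_n$ is a coproduct of representables; equivalently, if for each $n$-cell $k$ of $F1$, the functor sending $X$ to the set of $n$-cells of $FX$ over $k$ is representable. For accessible $F$, such as $K\bx(-)$, the adjoint functor theorem shows that this is the same as preserving connected limits; compare~\cite{CJ}.

\section{Shapes}\label{sec:shapes}

The \emph{support} $\supp x$ of a cell of a Steiner complex is the smallest subcomplex containing its entries. The formula for composition, together with $x_i^+-x_i^-=\partial x_{i+1}^-$, gives
\[
\supp(y\circ_ix)=\supp x\cup\supp y\ .
\]
The \emph{factors} of a cell $z$ form the smallest set which contains $z$, and contains $x$ and $y$ whenever it contains $y\circ_ix$; they include the sources and targets of $z$. Every cell is a composite of atoms, and the support of $\at c$ consists of $c$ and the supports of its source and target. So by induction on dimension,
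\begin{equation}\label{eq:factor}
b\in\supp z\quad\text{if and only if}\quad\at b\text{ is a factor of }z\ .
\end{equation}
In particular, $f(\supp z)\subset\supp fz$ for any map $f$ of Steiner complexes.

For the next two lemmas we work in a strong complex. We begin by dualising the notion of atom. Fix a basis element $b$, and define $r$-cochains $\varphi_r^\pm$ as follows. They are zero for $r<|b|$, and both equal $b^*$ for $r=|b|$. For $r>|b|$, their values on a basis element $c$ are the positive and negative parts of the integer $\varphi_{r-1}^+(\partial c)$. Thus all values on basis elements are $\geqslant0$, and since $\partial\partial=0$, we have inductively that
\begin{equation}\label{eq:coatom}
\varphi_0^+=\varphi_0^-\qquad\text{and}\qquad
\varphi_r^+-\varphi_r^-=\varphi_{r-1}^+\partial=\varphi_{r-1}^-\partial\ .
\end{equation}
If $r>|b|$ and $\varphi_r^\alpha(c)>0$, then $\varphi_{r-1}^\alpha(\partial^\alpha c)>0$. So for any basis element $c$,
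\begin{equation}\label{eq:sides}
\varphi_r^+(c)>0\ \Rightarrow\ c\preceq b\qquad\text{and}\qquad
\varphi_r^-(c)>0\ \Rightarrow\ b\preceq c\ ,
\end{equation}
and in either case $b\in\supp\at c$.

For a cell $x$, put $\sigma_b(x)=\sum_r\varphi_r^+(x_r^-)$. This also equals $\sum_r\varphi_r^-(x_r^+)$, because the differences
\[
\varphi_r^+(x_r^-)-\varphi_r^-(x_r^+)=\varphi_{r-1}^-(\partial x_r^-)-\varphi_r^-(\partial x_{r+1}^-)
\]
sum to zero. Hence for an $n$-cell $x$ we have
\begin{equation}\label{eq:sigma}
\sigma_b(x)=\sigma_b(s_{n-1}x)+\varphi_n^+(x_n)=\sigma_b(t_{n-1}x)+\varphi_n^-(x_n)\ ,
\end{equation}
where terms with index $-1$ are read as zero.

We also need to cut cells open, in the manner of Street's excision of extremals~\cite{Street91}. Let $x$ be an $n$-cell with $n>0$, let $U$ be a down-set for $\preceq$, and let $\chi_U$ be the projection onto the span of $U$. The chain
\[
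x_{n-1}^-+\partial\chi_Ux_n=x_{n-1}^+-\partial(1-\chi_U)x_n
\]
is positive: an element with negative coefficient would precede an element of $U$ by the left side, and follow an element outside $U$ by the right side. It is therefore the top entry of an $(n-1)$-cell $x^U$ parallel to $s_{n-1}x$. (This construction does not use unitality.) If $|b|<n$, and $U$ contains every $c\prec b$ and no $c\succ b$, then \eqref{eq:coatom}--\eqref{eq:sigma} give
\begin{equation}\label{eq:cut}
\sigma_b(x^U)=\sigma_b(s_{n-1}x)+(\varphi_n^+-\varphi_n^-)(\chi_Ux_n)=\sigma_b(x)\ .
\end{equation}

\begin{Lemma}\label{lem:sigma}
In a strong complex, $\sigma_b(x)$ is $1$ if $b\in\supp x$, and is $0$ otherwise.
\end{Lemma}
\begin{proof}
Vanishing off the support follows from the remark after~\eqref{eq:sides}. By~\eqref{eq:sigma}, $\sigma_b$ does not increase on passing to a source or target; since
\begin{equation}\label{eq:additive}
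\sigma_b(y\circ_ix)=\sigma_b(x)+\sigma_b(y)-\sigma_b(t_ix)\ ,
\end{equation}
it does not increase on passing to any factor. So if $b\in\supp x$, then $\sigma_b(x)\geqslant\sigma_b(\at b)=1$.

We show that $\sigma_b(x)\leqslant1$ for all $b$ and all $n$-cells $x$ by induction on $n$. A $0$-cell is a single basis element, so let $n>0$. If $|b|<n$, we apply~\eqref{eq:cut} with $U=\{c:c\preceq b\}$. If $|b|=n$, then by unitality some $a$ occurs in $\partial^+b$, and $\sigma_b(x)=b^*(x_n)\leqslant\sigma_a(x)\leqslant1$ by~\eqref{eq:sigma} for $a$. If $|b|>n$, then $\sigma_b(x)=0$.
\end{proof}

The next lemma has well-known counterparts for molecules; see~\cite{Steiner93,Had}.

\begin{Lemma}\label{lem:support}
In a strong complex:
\begin{enumerate}[(i)]
\item If $t_ix=s_iy$, then $\supp x\cap\supp y=\supp t_ix$.
\item If $x$ is an atom of degree $n>0$, then
\[
\supp s_{n-1}x\cap\supp t_{n-1}x=\supp s_{n-2}x\cup\supp t_{n-2}x\ ,
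\]
the right side being empty when $n=1$.
\item For any cell $x$, the order $\preceq$ of the complex $\supp x$ is total.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:sigma} and~\eqref{eq:additive}. For (ii), let $x=\at c$, and suppose that $b$ lies in the left side but not the right. Applying~\eqref{eq:sigma} to the target and source of $x$ gives $\varphi_{n-1}^+(\partial^+c)=1=\varphi_{n-1}^-(\partial^-c)$. By~\eqref{eq:sides} we get $c\prec b\prec c$, which is absurd. Part (iii) is proved in the appendix.
\end{proof}

\begin{Defn}\label{def:local}
An $\omega$-category $K$ is \emph{locally strong} if it is free, and each of its generators is the image of an atom under a rigid map $P\to K$ with $P$ a strong complex.

A \emph{scheme} is a strong complex $A$ together with a cell $x$ whose support is $A$. A \emph{decomposition} of a cell $k$ of any $\omega$-category $K$ is a scheme $(A,x)$ together with a map $f\colon A\to K$ such that $fx=k$. Morphisms of decompositions are maps over $K$ which preserve the chosen cells.
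\end{Defn}

Schemes are finite, and every globular sum is a scheme when equipped with its total composite. We now show that each cell of a locally strong $\omega$-category has a well-defined shape. These shapes play the role of the polyplexes of~\cite{Henry}, and the lifting of factorisations used below is the discrete Conduch\'e property of~\cite{Guetta}.

\begin{Prop}\label{prop:shape}
Let $K$ be locally strong.
\begin{enumerate}[(i)]
\item Each cell of $K$ has a decomposition $(A,x,p)$ with $p$ rigid, unique up to unique isomorphism. We call it the \emph{shape} of the cell.
\item Let $p\colon P\to K$ be rigid with $P$ strong, let $y$ be a cell of $P$, and let $(A,x,f)$ be any decomposition of $py$. There is a unique $g\colon A\to P$ with $pg=f$ and $gx=y$.
\end{enumerate}
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:support}(iii), there is at most one isomorphism between two schemes. We make the isomorphism classes of triples $(A,x,p)$, with $(A,x)$ a scheme and $p\colon A\to K$ rigid, into an $\omega$-category $K'$. A triple is an $n$-cell when $x$ is, and its sources and targets are obtained by restricting to the supports of those of $x$.

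To compose two triples, we glue their complexes $A$ and $B$ along the common boundary scheme $M$. The result is the pushout of $\omega$-categories by (F2), and is clearly unital. It is also strong. Indeed, a cycle for $\preceq$ could not lie in $A$ or $B$ alone, and so would break into paths in $A$ or in $B$ between elements of $M$; but each such path moves strictly upwards in the total order of $M$. For any triple $(A,x,p)$, the assignment $y\mapsto(\supp y,y,p)$ preserves boundaries and, by Lemma~\ref{lem:support}(i), composites. An iterated composite of triples is thus the image of the corresponding composite in its own underlying complex, and so $K'$ inherits the axioms for an $\omega$-category.

For (i), we show that the $\omega$-functor $K'\to K$ sending $(A,x,p)$ to $px$ is bijective on $n$-cells. This is clear for $n=0$; assume it for $n-1$. Each $n$-dimensional generator of $K$ is the image of a triple whose cell is an atom of degree $n$. Given two such triples, their sources are isomorphic by induction, as are their targets. These isomorphisms agree on the overlap by Lemma~\ref{lem:support}(ii) and uniqueness, and so extend to an isomorphism of the triples. By freeness of $K$, we now obtain a section of $K'\to K$ on $n$-cells which preserves composites, and whose image contains every triple given by an atom of degree $\leqslant n$. Every $n$-cell of $K'$ is a composite of these, so the section is surjective, as required.

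For (ii), note two consequences of $K'\cong K$. First, $y$ and $py$ have the same dimension. Second, any factorisation $py=k_2\circ_ik_1$ lifts uniquely to a factorisation of $y$, since such lifts correspond to isomorphisms between $(\supp y,y,p)$ and the composite of the shapes of $k_1$ and $k_2$.

Call a cell $z$ of $A$ \emph{good} if, for each cell $y'$ of $P$ over $fz$, there is a unique lift of $f$ on $\supp z$ sending $z$ to $y'$. Suppose that all cells of dimension $<n$ are good. For an atom $\at c$ of degree $n$, the lifts on the supports of its source and target agree on their overlap by Lemma~\ref{lem:support}(ii), and extend uniquely by $\at c\mapsto y'$; so $\at c$ is good. For a composite of good $n$-cells, we factorise $y'$ in the unique compatible way, and glue the two resulting lifts using Lemma~\ref{lem:support}(i). Thus all cells are good, and in particular $x$ is.
\end{proof}

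\section{Duals}\label{sec:duals}

We now construct the representing objects. The idea is that a chain map $T\to P\otimes S$ is the same as a chain map into $S$ from the tensor product of $T$ with the linear dual of $P$. The latter is not a Steiner complex, but it becomes one when we discard the part not seen by a given map $T\to P$.

\begin{Defn}\label{def:dual}
Let $k\colon T\to Q$ be a map from a globular sum to a finite strong complex. The complex $L(k)$ has a basis element $(d,b)$ of degree $|d|-|b|$ for each $d\in T$ and $b\in\supp k\at d$. We put $(d,b)=0$ for all other pairs, write $(d,\varphi)=\sum_b\varphi(b)(d,b)$ for an $r$-cochain $\varphi$, and extend linearly in $d$. The differential and augmentation are
\begin{equation}\label{eq:dual}
\partial(d,\varphi)=(-1)^r\big((\partial d,\varphi)-(d,\varphi\partial)\big)
\qquad\text{and}\qquad\varepsilon(d,\varphi)=\varphi(kd)\ .
\end{equation}
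When $Q=P\bx1$ with $P$ strong, the \emph{dual} $k^\vee$ is the subcomplex of $L(k)$ spanned by the pairs $(d,b\otimes*)$ with $b\in\tilde P$. We abbreviate such a pair to $(d,b)$; its degree is $|d|-\|b\|$.
\end{Defn}

The formulae~\eqref{eq:dual} satisfy $\partial\partial=0$ and $\varepsilon\partial=0$ on the graded group spanned by all pairs. The discarded pairs span a subgroup closed under $\partial$ on which $\varepsilon$ vanishes, so that $L(k)$ is well-defined. For $\otimes$ we have $k^\vee=L(k)$. For $\star$, we do obtain a subcomplex, since $b\otimes*$ occurs only in boundaries of elements of the same form.

\begin{Prop}\label{prop:dual}
The complexes $L(k)$ and $k^\vee$ are Steiner complexes, and their reverses are strong. If $d_i^\pm$ are the entries of $\at d$, and $\varphi_r^\pm$ the cochains associated to $b\in Q$, then
\begin{equation}\label{eq:dualatom}
\at{(d,b)}_q^\alpha=\sum_{r\geqslant0}\big(d_{q+r}^{\alpha_r},\varphi_r^{\alpha_r}\big)\ ,
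\qquad\text{where }\alpha_r=(-1)^r\alpha\ .
\end{equation}
\end{Prop}
\begin{proof}
It suffices to treat $L(k)$. Write $E_q^\alpha$ for the right side of~\eqref{eq:dualatom}. By~\eqref{eq:coatom}, the terms of $\partial E_{q+1}^\alpha$ involving an $r$-cochain are $(-1)^r$ times
\[
(d_{q+r}^+-d_{q+r}^-,\varphi_r^{\alpha_r})+(d_{q+r}^{-\alpha_r},\varphi_r^+-\varphi_r^-)
=(d_{q+r}^+,\varphi_r^+)-(d_{q+r}^-,\varphi_r^-)\ .
\]
So $\partial E_{q+1}^\alpha=E_q^+-E_q^-$, and $E$ is a table of positive chains with top entry $(d,b)$. If $q<|d|-|b|$, then for each $r$ either $q+r<|d|$, so that $d_{q+r}^\pm$ are disjoint, or $r>|b|$, so that $\varphi_r^\pm$ are disjoint. This proves~\eqref{eq:dualatom}.

For unitality, let $x=k\at d$, and let $y_r$ be $t_rx$ or $s_rx$ according as $\alpha_r$ is $+$ or $-$. By~\eqref{eq:sigma} and Lemma~\ref{lem:sigma},
\[
\varepsilon E_0^\alpha=\sum_r\varphi_r^{\alpha_r}(x_r^{\alpha_r})
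=\sum_r\big(\sigma_b(y_r)-\sigma_b(y_{r-1})\big)=\sigma_b(x)=1\ .
\]

Finally, the differential of $L(k)^\rev$ sends $(d,b)$ to $(-1)^{|d|}\big((\partial d,b)-(d,b^*\partial)\big)$. Each generating instance of $\preceq$ therefore either moves $d$ strictly upwards in $T^\rev$, or fixes $d$ and moves $b$ strictly in $Q$: upwards if $|d|$ is even, and downwards if it is odd. As $T^\rev$ and $Q$ are strong, there are no cycles. So $L(k)^\rev$ is strong, and hence $L(k)$ is a Steiner complex.
\end{proof}

In particular, $k^\vee$ is free. A map $k^\vee\to X$ is thus given inductively by choosing one cell of $X$ for each pair $(d,b)$, whose source and target are the composites of earlier choices specified by~\eqref{eq:dualatom}.

Given $k\colon T\to P\bx1$, let $k'(d)$ be zero when $\bx=\otimes$, and be the component of $k(d)$ in $P\otimes\varnothing$ when $\bx=\star$. We put
\begin{equation}\label{eq:eta}
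\eta_k(d)=k'(d)+\sum_{b\in\tilde P}b\otimes(d,b)\ .
\end{equation}

\begin{Prop}\label{prop:strong}
Let $P$ be a finite strong complex, $T$ a globular sum and $k\colon T\to P\bx1$. Then~\eqref{eq:eta} defines a map $\eta_k\colon T\to P\bx k^\vee$, and for every $\omega$-category $X$, the assignment $g\mapsto(1\bx g)\eta_k$ is a bijection from $\Hom(k^\vee,X)$ to the set of maps $T\to P\bx X$ over $k$.
\end{Prop}
\begin{proof}
First let $X=S$ be a finite Steiner complex, so that by Lemma~\ref{lem:mixed} we may compute with chains. A graded homomorphism $f\colon T\to P\bx S$ lies over $k$ just when it has the form
\[
f(d)=k'(d)+\sum_{b\in\tilde P}b\otimes g(d,b)\ ,
\]
where $g(d,b)$ is a chain of $S$ of degree $|d|-\|b\|$, whose augmentation, when this degree is zero, is the coefficient of $b\otimes*$ in $k(d)$. Such an $f$ preserves augmentations since $k$ does, and preserves positivity just when all the $g(d,b)$ are positive. Comparing coefficients of $b$ shows that it is a chain map just when
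\[
g(\partial d,b)=g(d,b^*\partial)+(-1)^{\|b\|}\partial g(d,b)\qquad\text{whenever }|d|>\|b\|\ ;
\]
for the join, the remaining components lie in $P\otimes\varnothing$, and agree because $k$ is a chain map.

These are the conditions for $g$ to be a map $k^\vee\to S$, provided that $g$ vanishes on the discarded pairs whenever $f$ is a map. So suppose that $a\in S$ occurs in $g(d,b)$. By~\eqref{eq:factor}, $\at{b\otimes a}$ is a factor of $f\at d$. Its image in $P\bx1$ is $\at{b\otimes*}$ by~\eqref{eq:atoms}, and so $b\otimes*\in\supp k\at d$, as required. This proves the result for $S$; the identity of $k^\vee$ yields $\eta_k$.

By density of $\Theta$, a general $X$ is the colimit of all the finite Steiner complexes $S\to X$. This diagram is connected, as it includes the empty complex, and so $P\bx X=\colim P\bx S$. Since each $k^\vee$ is a finite Steiner complex,
\[
\colim_{S\to X}\Hom(T,P\bx S)\cong\sum_{k}\colim_{S\to X}\Hom(k^\vee,S)\cong\sum_{k}\Hom(k^\vee,X)\ ,
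\]
where $k$ ranges over maps $T\to P\bx1$. By (F2), $k^\vee$ is the colimit of the duals of the restrictions of $k$ to the globes of $T$. So this presheaf satisfies the Segal condition, and (N) completes the proof.
\end{proof}

Applying reversal, and using Proposition~\ref{prop:dual}, we obtain the mirror statement:
\begin{enumerate}
\item[(M)] Let $S^\rev$ be a finite strong complex, and $u$ an $n$-cell of $1\bx S$. The functor sending $Y$ to the set of $n$-cells of $Y\bx S$ over $u$ is represented by a finite strong complex, namely the reverse of a dual.
\end{enumerate}
We can now give the first half of our main result.

\begin{Thm}\label{thm:formula}
Let $K$ be locally strong and $T$ a globular sum. Every $k\colon T\to K\bx1$ factorises as $(p\bx1)\tilde k$, with $P$ a finite strong complex and $p\colon P\to K$ rigid. For any such factorisation and any $\omega$-category $X$, the assignment $g\mapsto(p\bx g)\eta_{\tilde k}$ is a bijection from $\Hom(\tilde k^\vee,X)$ to the set of maps $T\to K\bx X$ over $k$. In particular, $k^\vee:=\tilde k^\vee$ depends only on $k$, and
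\[
(K\bx X)_n\cong\sum_{k\in(K\bx1)_n}\Hom(k^\vee,X)\ .
\]
\end{Thm}
\begin{proof}
Let $\mathcal R$ be the category of rigid maps $P\to K$ from finite strong complexes, and rigid maps over $K$. It has the empty complex as initial object. By Proposition~\ref{prop:shape}, if $(A,x)$ is a scheme, then for any $f\colon A\to K$ the category of factorisations of $f$ through objects of $\mathcal R$ has an initial object, given by the shape of $fx$. Taking $A\in\Theta$ and using (N), we get $K=\colim_{\mathcal R}P$, and so $K\bx X=\colim_{\mathcal R}P\bx X$. In particular, by~\eqref{eq:atoms} and (F2), $K\bx1$ is locally strong and each $p\bx1$ is rigid.

We claim that the category $\mathcal R_k$ of factorisations $k=(p\bx1)\tilde k$ has an initial object. For $\otimes$ we have just seen this. For $\star$, Proposition~\ref{prop:shape}(ii) for $K\star1$ allows us to replace $k$ by its total composite, and so to assume that $T=D_n$. By (M) with $S=1$, factorisations of $k$ then correspond to factorisations of a map $M\to K$, where $M^\rev$ is the dual of an $n$-cell of $1\star1=\two$. For the two objects of $\two$ these duals are the empty complex and $D_n$. For the arrow, the dual has basis elements $(d,\varnothing)$ for $d$ other than the source object of $D_n$, and $(d,*)$ for $|d|>0$. Since $\partial(d,\varnothing)=(\partial d,\varnothing)-(d,*)$, it is the support of a single atom. So $M$ is empty or a scheme, and the claim follows.

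A morphism of $\mathcal R_k$ restricts to an isomorphism between the supports of the two lifts of each $k\at d$, both being its shape. It therefore induces an isomorphism of duals, compatible with~\eqref{eq:eta}, and hence a bijection between the sets of lifts described in Proposition~\ref{prop:strong}. Now the fibre of $\colim_{\mathcal R}\Hom(T,P\bx X)$ over $k$ is the colimit over $\mathcal R_k$ of these sets of lifts. As $\mathcal R_k$ has an initial object, each of the sets maps bijectively to this fibre. The Segal condition for the colimit follows from that for $P\bx X$ and $P\bx1$, on restricting one chosen $\tilde k$ to the globes of $T$. We conclude by (N).
\end{proof}

The theorem describes the operations of $K\bx X$ as well as its cells. By~\eqref{eq:eta}, restriction along $u\colon T'\to T$ in $\Theta$ is represented by the map $(ku)^\vee\to k^\vee$ sending $(d,b)$ to $(ud,b)$.

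\section{Necessity}\label{sec:necessity}

We turn to the converse. Assuming only that $K\bx(-)$ is familial, we will recover the shape of each cell of $K$ as its terminal decomposition. This requires two ways of making new strong complexes.

Given maps $h_0\colon A\to P_0$ and $h_1\colon A\to P_1$, let $\Cyl(h_0,h_1)$ be the $\omega$-category obtained by attaching the two ends of $\two\otimes A$ to $P_0+P_1$ along $h_0$ and $h_1$.

\begin{Lemma}\label{lem:cyl}
If $A$, $P_0$ and $P_1$ are strong complexes, then so is $\Cyl(h_0,h_1)$.
\end{Lemma}
\begin{proof}
Form the corresponding complex, by adjoining to $P_0\oplus P_1$ elements $e\otimes a$ with boundary $h_1a-h_0a-e\otimes\partial a$. By~\eqref{eq:atoms}, the image of the cell $\at{e\otimes a}$ has entries
\[
h_0\at a_r^-+e\otimes\at a_{r-1}^+\qquad\text{and}\qquad h_1\at a_r^++e\otimes\at a_{r-1}^-\ .
\]
These are disjoint for $r\leqslant|a|$, so that this image is an atom, and the complex is unital. It is strong, as we see by listing first the basis of $P_0$, then the $e\otimes a$ in the order opposite to that of $A$, and then the basis of $P_1$. By (F1) and (F3), it is the required pushout.
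\end{proof}

For $i<n$, let $W$ be the result of applying this construction to the $i$-target and $i$-source maps $D_i\to D_n$. Let $u$ and $v$ be the top atoms of the two copies of $D_n$, and let $d$ be the top basis element of $D_i$. The table
\begin{equation}\label{eq:w}
w=(u-t_iu)+\at{e\otimes d}+(v-s_iv)
\end{equation}
is an $n$-cell of $W$, since the only negative terms, $-u_i^+$ and $-v_i^-$, cancel against the entries of $\at{e\otimes d}$ in degree $i$. Its support is all of $W$, and the map $W\to D_n+_{D_i}D_n$ which collapses the cylinder sends it to $v\circ_iu$.

The second construction is justified in the appendix.

\begin{Lemma}\label{lem:retract}
A retract of a finite strong complex is a finite strong complex.
\end{Lemma}

\begin{Prop}\label{prop:lift}
If $K\bx(-)$ is familial, then each $n$-cell of each $K\bx X$ is the image of an $n$-cell of $P\bx X$, for some finite strong complex $P$ and some map $P\to K$.
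\end{Prop}
\begin{proof}
By density, $K$ is the connected colimit of all the finite strong complexes $P\to K$. We show by induction on $n$ that
\[
\gamma_n\colon\colim_{P\to K}(P\bx X)_n\longrightarrow(K\bx X)_n
\]
is bijective for all $X$.

It is enough at each stage to prove surjectivity. For then $\gamma_n$ has a natural section $\tau$, its codomain being a coproduct of representables. If $S^\rev$ is finite and strong, then $\gamma_n$ is bijective at $S$ by (M), and so $\tau\gamma_n=1$ at $S$. But by Propositions~\ref{prop:dual} and~\ref{prop:strong}, every element of the domain of $\gamma_n$ at $X$ comes from an element at some such $S$; so $\tau\gamma_n=1$ everywhere.

Since $K\bx X=\colim P\bx X$, each of its $n$-cells is a composite of cells in the image of $\gamma_n$. We must therefore show that this image is closed under $\circ_i$ for $i<n$. We use a natural map
\begin{equation}\label{eq:strength}
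\two\otimes(A\bx X)\longrightarrow(\two\otimes A)\bx X
\end{equation}
which commutes with the end inclusions and with the projections to $A\bx X$. For $\otimes$ this is associativity. For $\star$ it is a tensorial strength, as in~\cite[Section~7]{AL}. On strong complexes it sends $c\otimes(a\otimes x)$ to $(c\otimes a)\otimes x$ if $a\neq\varnothing$, and $c\otimes(\varnothing\otimes x)$ to $\varnothing\otimes x$ or to zero according as $c\in\{0,1\}$ or $c=e$. It extends to all $X$ by connected colimits.

Let $y$ and $z$ be $n$-cells of $P\bx X$ and $P'\bx X$ whose images in $K\bx X$ are $i$-composable. As $\gamma_i$ is injective, there is a zigzag of finite strong complexes $P=P_0,P_1,\dots,P_m=P'$ over $K$, with $m\geqslant1$, and there are $i$-cells of the $P_j\bx X$ which correspond under its arrows, beginning with $t_iy$ and ending with $s_iz$. For each arrow of the zigzag, with domain $A\in\{P_{j-1},P_j\}$, attach $\two\otimes A$ to $\sum_jP_j$, gluing the end $0$ to $P_{j-1}$ and the end $1$ to $P_j$, one by the identity and the other by the arrow. By repeated use of Lemma~\ref{lem:cyl}, the result $Z$ is a finite strong complex. It maps to $K$ by collapsing the cylinders.

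By~\eqref{eq:strength}, each arrow yields a map $\two\otimes D_i\to Z\bx X$ joining two consecutive $i$-cells. Together these give a map $[m]\otimes D_i\to Z\bx X$, where $[m]$ is the free category on a path of length $m$; and its composite to $K\bx X$ factors through the projection to $D_i$. Restricting along the long edge $\two\to[m]$, and adjoining $y$ and $z$, we obtain a map $W\to Z\bx X$. The image of the cell~\eqref{eq:w} lifts the required composite.
\end{proof}

\begin{Prop}\label{prop:terminal}
If $K\bx(-)$ is familial, then every cell of $K$ has a terminal decomposition.
\end{Prop}
\begin{proof}
Let $k$ have dimension $m$. For $n\geqslant m$, let $\mathcal D_n$ be the category of decompositions $(A,x,f)$ of $k$ in which $x$ is an $n$-cell. It suffices to find a terminal object in each $\mathcal D_n$. Indeed, this object receives a map from the decomposition $k\colon D_m\to K$, so it lies in $\mathcal D_m$, and is therefore independent of $n$.

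Fix $n$, and let $N$ be $n$ for $\otimes$ and $n+1$ for $\star$. For an $n$-cell $x\colon D_n\to Y$, let $x^\sharp$ be the $N$-cell of $Y\bx1$ obtained by applying $x\bx1$ to the top atom of $D_n\bx1$. For $(A,x,f)\in\mathcal D_n$, put $S_A=(x^\sharp)^\vee$, let $\eta_A$ be the universal $N$-cell~\eqref{eq:eta} of $A\bx S_A$, and let $\ell_A$ be its image in $1\bx S_A$. Let $d$ be the top basis element of $D_N$. The components of the entries of $x^\sharp$ in $\tilde A\otimes*$ include all the $x_r^\pm\otimes*$; as $\supp x=A$, it follows that $(d,b)$ is a basis element of $S_A$ for every $b\in\tilde A$. The other basis elements span a subcomplex $S_A'$, and the source and target of $\ell_A$ lie in $1\bx S_A'$.

Write $H_A(Y)$ for the set of $N$-cells of $Y\bx S_A$ over $\ell_A$. We first construct maps
\[
\rho\colon H_A(Y)\to\Hom(A,Y)\ ,\quad\text{natural in $Y$, with }\rho(\eta_A)=1_A\ .
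\]
By (M), $H_A$ is represented by a finite strong complex; so by the Yoneda lemma we need only do this for finite strong $Y$. For such $Y$, we define $\rho(z)(b)$, a positive chain of $\tilde Y$ of weight $\|b\|$, by writing
\[
z_N=\sum_{b\in\tilde A}\rho(z)(b)\otimes(d,b)+(\text{terms in }Y\bx S_A')\ .
\]
The source and target of $z$ lie in $Y\bx S_A'$, as we see by projecting their factors to $1\bx S_A$ and using~\eqref{eq:atoms} and~\eqref{eq:factor}. So the coefficient of $(d,b)$ in $\partial z_N$ is zero. By~\eqref{eq:dual}, this coefficient is $\partial\rho(z)(b)-\rho(z)(\partial b)$, so that $\rho(z)$ is a chain map $\tilde A\to\tilde Y$. Since $z$ lies over $\ell_A$, it commutes with the maps to $\tilde1$, and so is a map of complexes $A\to Y$. Naturality and the equation $\rho(\eta_A)=1_A$ are clear.

By hypothesis, there is an $\omega$-category $L$ and a universal $N$-cell $\zeta$ of $K\bx L$ over $k^\sharp$. By Proposition~\ref{prop:lift}, we have $\zeta=(p\bx1)\zeta'$ for some $p\colon P\to K$ with $P$ finite and strong. For each $(A,x,f)\in\mathcal D_n$, let $g_A\colon L\to S_A$ be the unique map with $(1\bx g_A)\zeta=(f\bx1)\eta_A$. Then $(1\bx g_A)\zeta'$ lies in $H_A(P)$, and we put
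\[
\theta_A=\rho\big((1\bx g_A)\zeta'\big)\colon A\to P\ .
\]
By naturality of $\rho$, we have $p\theta_A=\rho((f\bx1)\eta_A)=f$.

Next, let $h\colon A\to A'$ be a morphism of $\mathcal D_n$. By Proposition~\ref{prop:strong}, we have $(h\bx1)\eta_A=(1\bx h^\vee)\eta_{A'}$, where $h^\vee\colon S_{A'}\to S_A$ sends $(d',b')$ to $(d',b'^*h)$. Universality of $\zeta$ gives $g_A=h^\vee g_{A'}$, and on taking coefficients of $(d,b)$ we find that $\theta_A=\theta_{A'}h$.

The category $\mathcal D_n$ has the initial object $k\colon D_n\to K$. It follows that the cell $y=\theta_A(x)$ is the same for all decompositions. So each $\theta_A$ lands in $B=\supp y$, and we have a cocone on the identity functor of $\mathcal D_n$ with vertex $(B,y,p)$. In particular $\theta_B\theta_B=\theta_B$. By Lemma~\ref{lem:retract}, we can write $\theta_B=\iota\pi$ with $\pi\iota=1_R$ and $R$ strong. Then $(R,\pi y,p\iota)$ is a decomposition of $k$, and each $\pi\theta_A$ is a morphism to it. Any morphism $h\colon A\to R$ satisfies $\iota h=\theta_B\iota h=\theta_A$, whence $h=\pi\theta_A$. So $R$ is terminal.
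\end{proof}

\begin{Thm}\label{thm:main}
For an $\omega$-category $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K\otimes(-)$ is familial;
\item $K\star(-)$ is familial;
\item every cell of $K$ has a terminal decomposition;
\item $K$ is locally strong.
\end{enumerate}
Likewise, each of $(-)\otimes K$ and $(-)\star K$ is familial if and only if $K^\rev$ is locally strong.
\end{Thm}
\begin{proof}
The last sentence follows from the rest by reversal. By Theorem~\ref{thm:formula} and Proposition~\ref{prop:terminal}, it remains to show that (iii) implies (iv).

We claim that, if $(A,x,p)$ is a terminal decomposition and $y$ is a factor of $x$, then $(\supp y,y,p)$ is a terminal decomposition of $py$. It suffices to treat the two factors in $x=x_2\circ_ix_1$. Let $A_j=\supp x_j$, and let $h_j\colon A_j\to B_j$ be the morphism to the terminal decomposition of $px_j$. Using Lemma~\ref{lem:cyl}, form $C$ by joining $A_1$ to $A_2$ with a cylinder $\two\otimes D_i$ attached along $t_ix_1$ and $s_ix_2$, and form $C'$ from $B_1$ and $B_2$ in the same way. We have maps $W\to C\to C'$, and the images of the cell~\eqref{eq:w} have supports $C$ and $C'$. Collapsing the cylinders makes $C$ and $C'$ into decompositions of $px$, and also gives a morphism of decompositions $C\to A$. By terminality, this must equal the composite $C\to C'\to A$. We thus obtain maps $B_j\to A$ over $K$ whose composites with $h_j$ are the inclusions. They send the chosen cell of $B_j$ to $x_j$, and so land in $A_j$. Hence $A_j$ is a retract of a terminal decomposition, and the claim follows.

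Call a cell of $K$ a \emph{generator} if the chosen cell of its terminal decomposition is an atom. In a terminal decomposition $(A,x,p)$ of any $k$, the cells $x$ and $k$ have the same dimension, since $A$ receives a morphism from the globe on $k$. So by the claim and~\eqref{eq:factor}, $p$ sends each atom of $A$ to a generator of the same dimension. We are therefore finished once we know that the generators freely generate $K$.

Suppose given an $\omega$-functor $f$ to some $Y$, defined on the cells of $K$ of dimension $<n$, together with an $n$-cell of $Y$, with the appropriate boundary, for each $n$-dimensional generator. Let $k$ be an $n$-cell with terminal decomposition $(A,x,p)$. As $A$ is free, these data determine by way of $p$ a map $f_k\colon A\to Y$, and any extension of $f$ must send $k$ to $f_k(x)$. We take this as the definition of $f(k)$; it agrees with the given data. By the claim, $f(py)=f_k(y)$ for every factor $y$ of $x$, so that $f$ preserves boundaries. If $k=k_2\circ_ik_1$, then the morphism to $A$ from the decomposition $D_n+_{D_i}D_n\to K$ expresses $x$ as $x_2\circ_ix_1$ with $px_j=k_j$. So $f$ also preserves composites, as required.
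\end{proof}

\begin{Rk}
A $2$-category is locally strong just when it is free on a computad in which no $2$-dimensional generator has an identity as its source or target. Indeed, the boundaries of an atom are not identities, and a $2$-cell between two non-empty paths forms a strong complex. So the method of~\cite{BG} extends to all these $2$-categories, but not to the commutative square, nor to the free $2$-category on an endomorphism of an identity $1$-cell.

Preservation of connected limits cannot be weakened to preservation of pullbacks in the theorem. The ordered set $\mathbb Q$ is not free; but it is a filtered colimit of finite chains, so that $\mathbb Q\bx(-)$ preserves pullbacks.
\end{Rk}

\begin{Rk}
The two sides really differ. Let $K$ have vertices $0,1,2,3$, edges $ij\colon i\to j$ for $ij=01,02,12,13,23$, and further basis elements $\alpha,\beta,\gamma,\Gamma$ with
\begin{gather*}
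\partial\alpha=12+23-13\ ,\qquad\partial\beta=02-01-12\ ,\\
\partial\gamma=02+23-01-13\ ,\qquad\partial\Gamma=\gamma-\alpha-\beta\ .
\end{gather*}
This complex is strong, with order
\[
0,\ 01,\ 1,\ 13,\ \alpha,\ 12,\ \beta,\ \Gamma,\ \gamma,\ 02,\ 2,\ 23,\ 3\ .
\]
In $K^\rev$, however, there is a cycle $\gamma\preceq23\preceq2\preceq12\preceq1\preceq01\preceq\gamma$. The supports of the source and target of $\Gamma$ in $K^\rev$ are strong by inspection. If $K^\rev$ were locally strong, they would be the shapes of these two cells, and by Lemma~\ref{lem:support}(ii) the shape of $\Gamma$ would be $K^\rev$ itself, which is impossible. So $K\bx(-)$ is familial, while $(-)\bx K$ is not. By contrast, tensoring with a retract of a cube is familial on both sides, since preservation of connected limits passes to retracts.
\end{Rk}

\section{Orientals and cubes}\label{sec:cones}

Finally, we check that the constructions of~\cite{BG} are instances of ours. We recall what we need from~\cite[Section~3]{BG}. The cylinder $c(X)$ consists of two copies of $X$, together with a hom-$\omega$-category $a/X/b$ from each object $a$ of the first to each object $b$ of the second. An object of $a/X/b$ is a triple $(x,\bar x\colon a\to x,\hat x\colon x\to b)$. An $(n+1)$-cell from $(m,\bar m,\hat m)$ to $(p,\bar p,\hat p)$ is an $(n+1)$-cell $x\colon m\to p$ together with $(n+2)$-cells
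\begin{equation}\label{eq:BG}
\begin{aligned}
\bar x&\colon x'\circ_n\bar m\to\bar p\ ,&\qquad\hat x&\colon\hat m\to\hat p\circ_nx''&\qquad&\text{($n$ even)},\\
\bar x&\colon\bar m\to\bar p\circ_nx'\ ,&\hat x&\colon x''\circ_n\hat m\to\hat p&&\text{($n$ odd)},
\end{aligned}
\end{equation}
where $x'$ and $x''$ are certain whiskerings of $x$ by components of the lower boundaries. Each component of a composite in $c(X)$ is a composite of the corresponding components with cells of lower dimension. The cone $s(X)$ is obtained by omitting the components $\hat x$, and replacing the second copy of $X$ by a point.

We write $\mathcal O(n)$ for the $(n+1)$-fold join of $1$, and $\mathcal Q(n)$ for the $n$-fold tensor power of $\two$. These are the chain complexes of the parity $n$-simplex and $n$-cube, and so give Street's orientals and cubes~\cite{Steiner04,AM,Campbell}. The first two isomorphisms below were announced without proof in~\cite{BG}, the cone being described there as a quotient of the cylinder; see also~\cite{Loubaton}.

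\begin{Thm}
There are natural isomorphisms $s(X)\cong X\star1$ and $c(X)\cong X\otimes\two$. Hence $s^{n+1}(X)\cong X\star\mathcal O(n)$ and $c^n(X)\cong X\otimes\mathcal Q(n)$ for every $\omega$-category $X$, and in particular $s^n(1)\cong\mathcal O(n)$ and $c^n(1)\cong\mathcal Q(n)$.
\end{Thm}
\begin{proof}
We treat the cylinder. For the cone, one deletes every term involving a hat or the second end, and replaces $e$ and $0$ by $*$ and $\varnothing$.

First let $X=S$ be a finite Steiner complex, so that $S\otimes\two$ may be computed with chains by the reverse of Lemma~\ref{lem:mixed}. A cell with prescribed source and target is then just a positive chain with the correct boundary. Denoting cells and their top entries by the same letters, the conditions on a triple as in~\eqref{eq:BG} become
\[
\partial x=p-m\ ,\qquad\partial\bar x=\bar p-\bar m-(-1)^nx\ ,\qquad\partial\hat x=\hat p-\hat m+(-1)^nx\ .
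\]
Following the proof of~\cite[Theorem~10]{BG}, associate to a triple the chain $\bar x\otimes0+x\otimes e+\hat x\otimes1$. The three equations say exactly that its boundary is the difference of the chains associated to the target and the source. Similarly, the conditions on an object of $a/S/b$ say that the boundary is $b\otimes1-a\otimes0$. By induction on dimension, we obtain a bijection between the cells of the $a/S/b$ and the cells of $S\otimes\two$ over $e$. The other cells of $S\otimes\two$ lie in the two ends, by~\eqref{eq:factor}. Top entries add under composition and vanish on identities, and so we have a natural isomorphism $S\otimes\two\cong c(S)$.

By density, this extends to a natural map $\kappa\colon X\otimes\two\to c(X)$. The duals of the cells of $\two$ other than $e$ are globes, so by (M) the cells over them form two copies of $X$, on which $\kappa$ is bijective. The $(n+1)$-cells over $e$ are represented by the reverse $M_n$ of a dual. The $n$-cells of all the $a/X/b$ are, by their definition and (F3), represented by a free $\omega$-category $E_n$. Its generators are $a$, $b$, and the three components of the cell and of each of its iterated sources and targets. Thus $\kappa$ is represented by a map $E_n\to M_n$.

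By~\eqref{eq:eta}, the top entries of the images of these generators are the basis elements of $M_n$, each taken once. Each image is moreover an atom, by induction on dimension: by~\eqref{eq:BG}, its source and target have disjoint top entries, and one of the two is already known to be an atom. So $E_n\to M_n$ is invertible by (F1), and hence so is $\kappa$. The remaining assertions follow by associativity.
\end{proof}

\appendix
\section{Proofs concerning complexes}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
We index entries by weight. In the case of the join, unitality of $b\neq\varnothing$ says that $\at b_0^-=0$ and $\at b_0^+=\varnothing$. So for both products, unitality of $P\bx S$ follows from~\eqref{eq:atoms} with $r=0$.

Suppose that $b\otimes a$ and $b'\otimes a'$ have weight $>r$, and that $b''\otimes a''$ occurs in both $\at{b\otimes a}_r^+$ and $\at{b'\otimes a'}_r^-$. Then $b\preceq b''\preceq b'$ in $\tilde P$, where $\varnothing$ is taken to be greatest. Around a cycle of such relations, all the first components are therefore equal to a single $b$. With $j=r-\|b\|$ and $\beta=(-1)^{\|b\|}$, the elements $a$ and $a'$ then have weight $>j$, and $a''$ occurs in both $\at a_j^\beta$ and $\at{a'}_j^{-\beta}$. This rules out $a''=\varnothing$, and so yields a forbidden cycle in $S$. Thus $P\bx S$ is a Steiner complex.

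The canonical map is adjoint to $\lambda(\nu P\bx\nu S)\cong\lambda\nu P\bx\lambda\nu S\to P\bx S$. It is invertible when $S$ is strong, and in particular when $S$ is empty. Otherwise, remove a basis element $a$ of greatest degree $m$, leaving a subcomplex $S'$; then $\nu S$ is the pushout of $\nu S'\leftarrow\partial D_m\to D_m$. By induction on the size of the basis, $\nu P\bx\nu S$ is the pushout of
\[
\nu(P\bx S')\longleftarrow\nu(P\bx\partial D_m)\longrightarrow\nu(P\bx D_m)\ .
\]
By (F3) it is free, and by~\eqref{eq:atoms} the canonical map sends its generators bijectively to the atoms of $P\bx S$. We conclude by (F1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}(iii)]
Let $x$ be an $n$-cell. We work in $\supp x$ and argue by induction on $n$, the case $n=0$ being trivial. Suppose that $a$ and $b$ are incomparable, let $U=\{c:c\prec a\text{ or }c\prec b\}$, and put $y=x^U$.

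If $|a|<n$, then $a\in\supp y$ by~\eqref{eq:cut}, and we put $a'=a$. If $|a|=n$, then $a$ occurs in $x_n$, and positivity of $x^{U\cup\{a\}}$ shows that every element of $\partial^-a$ occurs in $y_{n-1}$. In this case we let $a'$ be a maximal element of $\partial^-a$. Define $b'$ likewise. By induction and symmetry, we may assume that $a'\preceq b'$ in the order of $\supp y$. Since $b'\preceq b$, we cannot have $a'=a$; so $|a|=n$.

Suppose that $a'=b'$. If $b'=b$, then $b\prec a$. If not, then $a'$ occurs in both $\partial^-a$ and $\partial^-b$, so that $\sigma_{a'}(x)\geqslant2$ by~\eqref{eq:sigma}. Both are impossible.

So $a'\prec b'$ in $\supp y$. As $a'$ has the greatest possible degree there, some $c$ occurring in $\partial^+a'$ satisfies $c\preceq b'$. By maximality of $a'$, this $c$ does not occur in $\partial^-a''$ for any $a''$ in $\partial^-a$. It therefore has positive coefficient in $\partial\partial^-a=\partial\partial^+a$. Hence $a\prec c\preceq b'\preceq b$, a contradiction.
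\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
Let $\theta$ be an idempotent on a finite strong complex $P$, and let $R$ be its image as a chain map. We call a chain of $R$ positive if it is so in $P$. It suffices to show that $R$ is a strong complex with these positive chains.

We first find a basis. The positive chains span $R$, and each is a sum of indecomposable ones. If $a$ is indecomposable, then the equation $a=\sum_bb^*(a)\theta(b)$ shows that exactly one $b\in P$ occurring in $a$ has $\theta(b)\neq0$. We call it $b_a$; it has coefficient $1$, and $\theta(b_a)=a$. It follows that $b_a$ occurs in no other indecomposable. So the indecomposables are linearly independent, and form a basis of $R$.

Next, let $U$ be a down-set in $P$, with indicator function $\chi$. The coefficient of $b$ in $(\partial\chi_U-\chi_U\partial)(b')$ is $b^*(\partial b')(\chi(b')-\chi(b))\geqslant0$. Thus $\partial\chi_U-\chi_U\partial$ preserves positivity, and hence so does its composite with $\theta$, which on $R$ is the commutator of $\partial$ with $\theta\chi_U$. Since $\theta\chi_U(a)=\chi(b_a)a$, this says that
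\[
a^*(\partial a')\big(\chi(b_{a'})-\chi(b_a)\big)\geqslant0\qquad\text{for all }a,a'\in R\ .
\]
As $U$ was arbitrary, the injection $a\mapsto b_a$ preserves $\preceq$. So $\preceq$ is antisymmetric on $R$.

It remains to prove unitality. Basis elements of degree $0$ satisfy $\varepsilon a=\varepsilon b_a=1$. For any other $a\in R$, the table $\theta\at{b_a}$ is a cell of $\nu R$ with top entry $a$. Suppose that $x$ is a cell agreeing with $\at a$ above degree $q$, where $q<|a|$. Then $x_q^\pm=\at a_q^\pm+c$ for a positive chain $c$. If $q>0$, let $U=\{a':a'\preceq a\}$, which contains the elements of $\at a_q^-$ and none of those of $\at a_q^+$. The top entries of $(t_qx)^U$ and $(s_qx)^U$ are
\[
x_{q-1}^-+\partial\chi_Uc\qquad\text{and}\qquad x_{q-1}^-+\partial\chi_Uc+\partial\at a_q^-\ .
\]
Taking these as the new entries in degree $q-1$, and $\at a_q^\pm$ as those in degree $q$, we obtain a cell agreeing with $\at a$ above degree $q-1$. Continuing down to $q=0$, we find that $\varepsilon\at a_0^\pm\leqslant1$.

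Finally, if $c$ is a non-zero positive chain of positive degree in $P$, then $\partial^-c$ and $\partial^+c$ are both non-zero, as we see by considering a minimal and a maximal element occurring in $c$. So neither $\partial c$ nor $-\partial c$ is positive, and the same then holds for such chains in $R$. By descending induction, all the entries $\at a_q^\pm$ with $q\leqslant|a|$ are non-zero. Hence $\varepsilon\at a_0^\pm=1$.
\end{proof}

\end{document}
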